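\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\Qp}{\Q_p}
\newcommand{\Fpbar}{\overline{\F}_p}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\gM}{\mathfrak{M}}
\newcommand{\gN}{\mathfrak{N}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
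\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\JH}{JH}
\DeclareMathOperator{\Obv}{Obv}
\DeclareMathOperator{\Perm}{Perm}

\begin{document}

\title{Serre weights determine tame inertia}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/\Qp$ be a finite extension with ramification index $e$. We prove that a semisimple $n$-dimensional mod $p$ representation of $\Gal(\overline K/K)$ is determined on inertia by its Serre weights, and also by the set of irreducible components of the Emerton--Gee stack on which it lies. No genericity hypothesis is imposed on the representation. We require only that $p$ exceed an explicit bound of order $en(\log n)^3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Serre weights and the Emerton--Gee stack}
Let $K/\Qp$ be a finite extension, with residue field $k$, ramification index $e$, absolute Galois group $G_K$ and inertia group $I_K$. Fix $n\ge 2$. A \emph{Serre weight} is an irreducible $\Fpbar$-representation of $\GL_n(k)$. The weight part of Serre's conjecture seeks to attach to each $\rhobar:G_K\to\GL_n(\Fpbar)$ a set of Serre weights, which should be the weights in which the globalizations of $\rhobar$ are automorphic.

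Gee and Kisin \cite{GK}, and then Gee, Herzig and Savitt \cite{GHS}, proposed to define this set using the Breuil--M\'ezard conjecture. A related set can be defined unconditionally. The $\Fpbar$-points of the reduced Emerton--Gee stack $\cX_{n,\red}$ are the representations $\rhobar$, and its irreducible components are labeled by Serre weights \cite{EG}. The labels of the components through $\rhobar$ are called the \emph{geometric} Serre weights of $\rhobar$.

For semisimple $\rhobar$, the recipes of \cite{BDJ,Herzig,GHS} predict weights from $\rhobar|_{I_K}$. We are concerned with the inverse question: do the weights determine $\rhobar|_{I_K}$? Globally, this asks whether the restriction to inertia can be read from the $\GL_n(\cO_K)$-socle of a Hecke eigenspace of mod $p$ automorphic forms.

When $n=2$ the weights are known explicitly \cite{BDJ,GK,GLS,CEGS}, and the question reduces to a calculation. The same is true when $K/\Qp$ is unramified and $\rhobar$ is sufficiently \emph{generic}, by the work of Le, Le Hung, Levin and Morra on Herzig's recipe \cite{LLL,LLLM}. Genericity means that the tame inertia weights of $\rhobar$ are far apart. It excludes, for instance, every representation in which an inertial character is repeated, and it can hold only if $p$ is at least of order $n^2$ \cite[\S1.2]{LLLM}. Outside the generic range, Bartlett, Le Hung and Levin \cite{BLL} have proved the Breuil--M\'ezard conjecture in minimal weight in dimension three, and Bhatt, Gee and Kisin \cite{BGK} have constrained the reductions of crystalline representations in every dimension. To our knowledge, however, the literature contains neither a determination of the weights of non-generic semisimple representations in general dimension, nor an answer to the inverse question for them.

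\subsection{Recovering inertia}
We answer the inverse question without computing the weights. Set
\[
\beta(n)=\min\Bigl\{\tfrac12 n(n+7),\ 14\,n\lceil\log_2 n\rceil^3\Bigr\}.
\]
The first term is the smaller one unless $n$ is very large. The second shows that, for large $n$, our results apply to primes for which no representation is generic.

\begin{thm}\label{thm:components}
Suppose that $p\ge e\beta(n)$, and let $\rhobar,\rhobar':G_K\to\GL_n(\Fpbar)$ be semisimple. If $\rhobar$ and $\rhobar'$ lie on the same irreducible components of $\cX_{n,\red}$, then $\rhobar|_{I_K}\cong\rhobar'|_{I_K}$.
\end{thm}

To treat other definitions of the set of Serre weights at the same time, we isolate the two properties that we use. For a tame inertial type $\tau$, let $\JH(\tau)$ be the set of Jordan--H\"older factors of the reduction mod $p$ of the representation of $\GL_n(\cO_K)$ attached to $\tau$ by the inertial local Langlands correspondence. A \emph{lift of type $\tau$} means a potentially crystalline lift of inertial type $\tau$ with Hodge--Tate weights $\{0,1,\dots,n-1\}$ at every embedding.

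\begin{defn}\label{def:weight-set}
A set $W$ of Serre weights is a \emph{weight set} for $\rhobar$ if the following hold for every tame inertial type $\tau$.
\begin{enumerate}
\item If $\rhobar$ has a potentially diagonalizable lift of type $\tau$, then $W$ meets $\JH(\tau)$.
\item If $W$ meets $\JH(\tau)$, then $\rhobar$ has a lift of type $\tau$.
\end{enumerate}
We write $\cT(W)$ for the set of tame types $\tau$ such that $W$ meets $\JH(\tau)$.
\end{defn}

The set defined by the Breuil--M\'ezard conjecture is a weight set whenever that conjecture holds for these types. For the modular weights of a global representation, (1) and (2) are the usual consequences of automorphy lifting \cite{BLGGT} and of local-global compatibility, respectively.

In Section~\ref{sec:types} we attach to the restriction to inertia $\theta$ of a semisimple representation two explicit finite sets of tame types, $\Obv(\theta)$ and $\Perm(\theta)$. They give the following recipe for $\theta$.

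\begin{thm}\label{thm:weights}
Suppose that $p\ge e\beta(n)$, and let $W$ be a weight set for a semisimple representation $\rhobar:G_K\to\GL_n(\Fpbar)$. Then $\rhobar|_{I_K}$ is the unique $\theta$ such that
\[
\Obv(\theta)\subset\cT(W)\subset\Perm(\theta).
\]
In particular, two semisimple representations with a common weight set have isomorphic restrictions to inertia.
\end{thm}

The hypothesis of semisimplicity cannot be dropped, and a lower bound on $p$ that is linear in $e$ is necessary (Remark~\ref{rem:sharp}). We do not claim that the dependence on $n$ is optimal.

\subsection{Outline of the paper}
A tame inertial representation is a configuration of $n$ points on the circle $\R/\Z$. In Section~\ref{sec:types} we compare the configurations of $\rhobar$ and of $\tau$ when $\rhobar$ has a lift of type $\tau$. Up to a small error, their difference lies in a permutohedron, and the vertices are realized by sums of induced characters. The construction of these lifts follows the obvious lifts of \cite{GHS}. The bound is a form of the admissibility of shapes in \cite{CL,LLL}, arranged so that it needs no genericity.

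If $\rhobar$ and $\rhobar'$ have the same weights, we would like to use the same vertex for both, and so obtain opposite inequalities. The difficulty in the non-generic case is that moving a configuration by a vertex can change the cyclic order of its points. In Section~\ref{sec:circle} we show how to choose a vertex for which this does not happen. In Section~\ref{sec:proof} we check that one vertex can serve for both configurations, and conclude by a contraction argument.

\subsection{Notation and conventions}
Write $\#k=q=p^f$, and let $K_m$ be the unramified extension of $K$ of degree $m$. Set
\[
L=K_{n!},\qquad f'=f\cdot n!,\qquad N=p^{f'}-1,\qquad \eps=\frac{e(n-1)}{p-1}.
\]
Thus $p\eps=e(n-1)+\eps$. We assume throughout that $p>n$, so that $\eps<e$. Coefficients are taken in a sufficiently large finite extension of $\Qp$, with ring of integers $\cO$, uniformizer $\varpi$ and residue field $\F$. The cyclotomic character has Hodge--Tate weight $1$, and the inertial type of a representation with finite image is its restriction to inertia.

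\subsubsection{Parameters}
Fix a uniformizer $\pi$ of $K$ and a root $\pi'=\pi^{1/N}$, and put $\Delta=\Gal(L(\pi')/L)$. Label the embeddings of the residue field $k_L$ into $\F$ as $\kappa_j$ for $j\in\Z/f'\Z$, with $\kappa_{j+1}^p=\kappa_j$, and set $\omega_j(g)=\kappa_j(g(\pi')/\pi')$. For $x\in\frac1N\Z/\Z$, we say that the character $\omega_0^{Nx}=\omega_j^{Np^jx}$ of $I_K$, or its Teichm\"uller lift, has \emph{parameter} $x$.

A \emph{tame parameter} is a multiset of $n$ elements of $\frac1N\Z/\Z$ that is stable under multiplication by $q$. Every irreducible mod $p$ representation of $G_K$ is induced from a character of some $G_{K_m}$. So tame parameters classify the restrictions to $I_K$ of semisimple representations $G_K\to\GL_n(\Fpbar)$. They also classify tame inertial types, and we use both identifications freely.

\subsubsection{The permutohedron}
On $\R^n$ we write $\langle\ ,\ \rangle$ for the standard inner product, $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ for the $\ell^1$-norm. A \emph{vertex} is a rearrangement of $(0,e,\dots,(n-1)e)$, and $P$ denotes the convex hull of the vertices. By Rado's theorem, $\mu\in P$ if and only if for each $l$ the sum of any $l$ coordinates of $\mu$ is at least $e\binom l2$, with equality when $l=n$.

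\section{Lifts of tame type}\label{sec:types}

\subsection{Obvious types}
Let $\theta=(\theta_b)_{b\in B}$ be a tame parameter, where $\#B=n$. Choose a permutation $F$ of $B$ such that $\theta_{Fb}=q\theta_b$ and each cycle of $F$ maps bijectively to an orbit of multiplication by $q$.

\begin{defn}
A \emph{marking} of $\theta$ is a family of vertices $(\lambda_{b,j})_{b\in B}$, indexed by $j\in\Z$, such that $\lambda_{b,j+f}=\lambda_{Fb,j}$. Given a marking, set
\[
\xi_{b,j}=\sum_{l\ge0}p^{-l-1}\lambda_{b,j+l}\in[0,\eps],\qquad t_b=\theta_b-\xi_{b,0}\in\R/\Z.
\]
We write $\Obv(\theta)$ for the set of multisets $(t_b)_{b\in B}$ obtained in this way.
\end{defn}

The numbers $\xi_{b,j}$ are $f'$-periodic in $j$, lie in $\frac1N\Z$, and satisfy
\begin{equation}\label{eq:xi}
p\xi_{b,j}-\xi_{b,j+1}=\lambda_{b,j}.
\end{equation}
Hence $p^jt_b=p^j\theta_b-\xi_{b,j}$ in $\R/\Z$. In particular $qt_b=t_{Fb}$, so the elements of $\Obv(\theta)$ are tame types.

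\begin{prop}\label{prop:obvious}
If $\rhobar$ is semisimple with tame parameter $\theta$, then $\rhobar$ has a potentially diagonalizable lift of each type $\tau\in\Obv(\theta)$.
\end{prop}

\begin{proof}
Match the cycles of $F$ with the irreducible summands of $\rhobar$. The cycle through $b$, of length $m$, corresponds to a summand $\Ind_{G_{K_m}}^{G_K}\overline\psi$, where $\overline\psi|_{I_K}$ has parameter $\theta_b$. The sequence $\lambda_{b,j}$ is $mf$-periodic in $j$. Choose a crystalline character $\chi$ of $G_{K_m}$ with Hodge--Tate weight $\lambda_{b,j}/e$ at each of the $e$ embeddings of $K_m$ that induce $\kappa_{j+1}$ on its residue field. By the usual formula for the reduction of a crystalline character (see e.g.\ \cite[\S5.1]{GHS}), the character $\overline\chi|_{I_K}$ has parameter
\[
\sum_{j=0}^{mf-1}\frac{p^{mf-1-j}\lambda_{b,j}}{p^{mf}-1}=\xi_{b,0}.
\]
Let $\psi$ be the Teichm\"uller lift of $\overline\psi\,\overline\chi^{-1}$, which has parameter $t_b$. Then $\Ind(\chi\psi)$ lifts the given summand. Its inertial type is $(t_{F^lb})_{0\le l<m}$, and its Hodge--Tate weights at an embedding of $K$ inducing $\kappa_{j+1}$ are $(\lambda_{F^lb,j}/e)_{0\le l<m}$. The sum over all cycles is therefore a lift of type $\tau$. It becomes a sum of crystalline characters over a finite extension, so it is potentially diagonalizable.
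\end{proof}

\subsection{Permissible types}
We next give a necessary condition for the existence of a lift.

\begin{defn}\label{def:perm}
Let $\theta$ be a tame parameter and $\tau=(t_b)_{b\in B}$ a tame type, and write $t_{b,j}=p^jt_b$. We say that $\tau\in\Perm(\theta)$ if there are numbers $\zeta_{b,j}\in[0,\eps]$ and permutations $w_j$ of $B$, for $j\in\Z/f'\Z$, with the following properties for all $j$.
\begin{enumerate}
\item The multiset $(t_{b,j}+\zeta_{b,j})_{b\in B}$ in $\R/\Z$ is $p^j\theta$.
\item For every function $h:\R/\Z\to\R$ such that $y\mapsto y+h(y)$ is non-decreasing on $\R$, we have
\[
\bigl(p\zeta_{b,j}-\zeta_{w_jb,j+1}+h(t_{w_jb,j+1})-h(t_{b,j+1})\bigr)_{b\in B}\in P.
\]
\end{enumerate}
\end{defn}

We use the following facts from Kisin's theory \cite{Kisin06}; see \cite{CL} for the version with coefficients and tame descent data. Let $\rho:G_L\to\GL_n(\cO)$ become crystalline over $L(\pi')$, with inertial type $\tau$. Its contravariant Breuil--Kisin module consists of free $\cO[\![u]\!]$-modules $\gM_j$ of rank $n$, for $j\in\Z/f'\Z$, and injective maps $\Phi:\varphi^*\gM_j\to\gM_{j+1}$, where $\varphi(u)=u^p$. The group $\Delta$ acts semilinearly on $\gM_j$, compatibly with $\Phi$, scaling $u$ by the Teichm\"uller lift of $\omega_j$. Put $v=u^N$.
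\begin{itemize}
\item The representation of $\Delta$ on $\gM_j/u\gM_j$ is $\tau^\vee$.
\item The cokernel of $\Phi$ is killed by a power of $\prod_\kappa(v-\kappa(\pi))$, where $\kappa$ runs over the $e$ embeddings of $L$ above $\kappa_{j+1}$. Locally at $v=\kappa(\pi)$, the elementary divisors of $\Phi$ are the powers of $v-\kappa(\pi)$ given by the $\kappa$-labeled Hodge--Tate weights.
\item Under Fontaine's anti-equivalence, the \'etale $\varphi$-module with descent data $(\gM/\varpi)[1/u]$ corresponds to $\rhobar|_{G_{L_\infty}}$, where $L_\infty=L(\pi^{1/p^\infty})$.
\end{itemize}

\begin{prop}\label{prop:perm}
If $\rhobar$ is semisimple with tame parameter $\theta$ and has a lift of type $\tau$, then $\tau\in\Perm(\theta)$.
\end{prop}

\begin{proof}
Let $\gM$ be the Breuil--Kisin module of the restriction of the lift to $G_L$. Since $\rhobar|_{G_L}$ is a sum of characters, $(\gM/\varpi)[1/u]$ has a full flag stable under $\Phi$ and $\Delta$. Intersecting with $\gM/\varpi$ gives a filtration whose $n$ graded pieces are free of rank one over $\F[\![u]\!]$ at each $j$.

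Consider one graded piece $\gN$, and choose a generator $m_j$ of $\gN_j$ that is an eigenvector for $\Delta$. Its character is $\omega_j^{-Nt_{b_j,j}}$ for some $b_j\in B$. We can choose these indices so that, for each $j$, they identify the set of graded pieces with $B$. Define $w_j$ by $w_jb_j=b_{j+1}$. Write
\[
\Phi(1\otimes m_j)=c_ju^{Na_j}m_{j+1},\qquad c_j\in\F[\![u]\!]^\times,\quad a_j\in\tfrac1N\Z,
\]
and let $\zeta_{b_j,j}$ be the unique periodic solution of $p\zeta_{b_j,j}-\zeta_{b_{j+1},j+1}=a_j$.

Since $\Phi$ commutes with $\Delta$, we have $pt_{b_j,j}+a_j=t_{b_{j+1},j+1}$ in $\R/\Z$. So the elements $y_j=t_{b_j,j}+\zeta_{b_j,j}$ satisfy $py_j=y_{j+1}$. It follows that $Ny_j=0$, and hence $N\zeta_{b_j,j}\in\Z$. In the basis $u^{-N\zeta_{b_j,j}}m_j$ of $\gN[1/u]$, the maps $\Phi$ are given by the units $c_j$, and $\Delta$ acts by $\omega_j^{-Ny_j}=\omega_0^{-Ny_0}$. Thus $\gN[1/u]$ corresponds to a character whose restriction to inertia has parameter $y_0$. As $L_\infty/L$ is totally wildly ramified, this proves (1).

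Now fix $s\in\frac1N\Z$, and restrict $\Phi:\varphi^*\gM_j\to\gM_{j+1}$ to the eigenspaces on which $\Delta$ acts by the Teichm\"uller lift of $\omega_{j+1}^{-Ns}$. This gives a map $\Phi_s$ between free $\cO[\![v]\!]$-modules of rank $n$. After inverting $v$, the map $\Phi$ is obtained from $\Phi_s$ by a finite \'etale base change. So $\Phi_s$ has elementary divisors with exponents $0,\dots,n-1$ at each $v=\kappa(\pi)$. Its $l\times l$ minors are therefore divisible by $\prod_\kappa(v-\kappa(\pi))^{\binom l2}$ in the factorial ring $\cO[\![v]\!]$, and when $l=n$ the quotient is a unit.

Modulo $\varpi$, the map $\Phi_s$ is triangular. Writing $\{\cdot\}$ for the fractional part, the relevant eigenspaces of $\varphi^*\gN_j$ and $\gN_{j+1}$ are generated by
\[
u^{N\{t_{b_j,j+1}-s\}}\otimes m_j\qquad\text{and}\qquad u^{N\{t_{b_{j+1},j+1}-s\}}m_{j+1}.
\]
So the diagonal entries have $v$-adic valuations
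\[
\mu_b(s)=p\zeta_{b,j}-\zeta_{w_jb,j+1}+\{t_{b,j+1}-s\}-\{t_{w_jb,j+1}-s\}.
\]
The principal minors of a triangular matrix are products of diagonal entries. The divisibility of the minors thus shows that $(\mu_b(s))_{b\in B}\in P$.

Finally, let $h$ be as in (2). For $s\in\frac1N\Z/\Z$ put $\gamma_s=\frac1N+h(s)-h(s-\frac1N)$. These numbers are non-negative with sum $1$. The function $h(y)+\sum_s\gamma_s\{y-s\}$ is constant on $\frac1N\Z/\Z$, as one sees by comparing its values at $y$ and $y-\frac1N$. The vector in (2) is therefore the convex combination $\sum_s\gamma_s\mu(s)$, and so lies in $P$. Taking $h=0$ gives $0\le a_j\le e(n-1)$ for every graded piece, whence $\zeta_{b,j}\in[0,\eps]$.
\end{proof}

\section{Configurations on the circle}\label{sec:circle}

Extend each $x\in\R^n$ to a sequence indexed by $\Z$ by the rule $x_{i+n}=x_i-1$. The \emph{gaps} of $x$ are the numbers $g_i(x)=x_i-x_{i+1}$ for $i\in\Z/n\Z$; their sum is $1$. Let $\cA$ be the closed alcove of all $x$ with non-negative gaps. We say that $x$ \emph{represents} the multiset of its coordinates in $\R/\Z$.

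The representatives in $\cA$ of a given multiset differ by shifts of the index $i$, and a shift by one changes the sum $x_1+\dots+x_n$ by one. So for each $X\in\R^n$ there is a unique $x\in\cA$ that represents the same multiset and has the same sum. We call it the \emph{folding} of $X$.

\subsection{Two inequalities}

\begin{lem}\label{lem:fold}
Let $x$ be the folding of $X$, and suppose that all gaps of $z\in\R^n$ are at least $\gamma>0$. Then $x-z=D(X-z)$ for a doubly stochastic matrix $D$, and
\[
|X-z|^2\ge|x-z|^2+\gamma\|X-x\|.
\]
\end{lem}

\begin{proof}
Suppose that $c=X_{i+1}-X_i>0$ for some $i$. Let $X^*$ be obtained by exchanging the entries in positions $i+ln$ and $i+1+ln$ for all $l\in\Z$. It represents the same multiset and has the same sum. The sequence $X-z$ is $n$-periodic, and its entry at $i+1$ exceeds its entry at $i$ by $c+g_i(z)$. Passing to $X^*-z$ moves each of these two entries by $c$ in the direction of the other. Thus $X^*-z$ is obtained from $X-z$ by a convex combination of the identity and a transposition, and
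\[
|X-z|^2-|X^*-z|^2=2c\,g_i(z)\ge\gamma\|X-X^*\|.
\]
The representatives of a multiset form a discrete set, so after finitely many such steps we reach $\cA$, necessarily at $x$. Multiply the matrices and add the inequalities.
\end{proof}

\begin{lem}\label{lem:vertex}
If $\lambda$ is a vertex and $\mu\in P$, then $\langle\lambda,\lambda-\mu\rangle\ge\frac e2\|\lambda-\mu\|$.
\end{lem}

\begin{proof}
We may suppose that $\lambda_i=e(i-1)$. The partial sums $G_l=\sum_{i\le l}(\mu_i-\lambda_i)$ are non-negative, and $G_0=G_n=0$. Summation by parts gives $\langle\lambda,\lambda-\mu\rangle=e\sum_lG_l$, while $\|\lambda-\mu\|\le2\sum_lG_l$.
\end{proof}

\subsection{Separating vertices}

\begin{defn}
A vertex $\lambda$ \emph{separates} $x\in\cA$ if all gaps of $x-\lambda/p$ are at least $e/p$.
\end{defn}

We will construct separating vertices from the following lemma, which is responsible for the shape of $\beta(n)$. Its proof uses random delays, in the manner of the scheduling argument of Leighton, Maggs and Rao \cite{LMR}.

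\begin{lem}\label{lem:delay}
For any integers $S_0,\dots,S_{n-1}$ there are integers $U_0\le\dots\le U_{n-1}$ such that the sums $S_i+U_i$ are distinct and $U_{n-1}-U_0\le\beta(n)-4n$.
\end{lem}

\begin{proof}
Having chosen $U_0,\dots,U_{i-1}$, we can choose $U_i\in[U_{i-1},U_{i-1}+i]$ so as to avoid the $i$ previous sums. This gives $U_{n-1}-U_0\le\binom n2=\frac12n(n+7)-4n$. It remains to achieve the bound $10nm^3$, where $m=\lceil\log_2n\rceil$.

First choose a non-decreasing sequence of integers $U'_i$, with increments less than $m$, such that $S_i+U'_i=mH_i$ with $H_i\in\Z$. Next, consider the dyadic intervals $I=[a2^l,(a+1)2^l)\cap\Z$, with $a,l\ge0$, that are contained in $\{0,\dots,n-2\}$. For each of them choose $Y_I$ uniformly at random from $\{0,\dots,8m\,\#I-1\}$, independently, and set
\[
V_i=i+\sum_{\max I<i}Y_I.
\]
This sequence is strictly increasing. There are at most $m$ possible values of $l$, so $V_{n-1}-V_0\le(1+8m^2)(n-1)$.

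Let $i<i'$ and $d=i'-i$. The set $\{i,\dots,i'-1\}$ contains a dyadic interval of cardinality greater than $d/4$. Hence $V_{i'}-V_i$ takes any given value with probability less than $1/(2md)$. Increments of $V$ over non-overlapping ranges are independent. So for $i_0<\dots<i_m$, the probability that the $m+1$ numbers $H_{i_l}+V_{i_l}$ all coincide is less than $\prod_{l=1}^m(2m(i_l-i_{l-1}))^{-1}$. The sum of these probabilities over all such tuples is less than
\[
n\Bigl(\frac1{2m}\sum_{d=1}^{n-1}\frac1d\Bigr)^m\le n\,2^{-m}\le1.
\]
We can therefore fix $V$ so that $H+V$ takes no value more than $m$ times.

Choose $c_i\in\{0,\dots,m-1\}$ so that $i\mapsto c_i$ is injective on each fiber of $H+V$, and set $U_i=U'_i+mV_i+c_i$. The sums $S_i+U_i=m(H_i+V_i)+c_i$ are distinct. The sequence $U$ is non-decreasing because $V$ is strictly increasing, and $U_{n-1}-U_0\le(8m^3+2m)n\le10nm^3$.
\end{proof}

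\begin{prop}\label{prop:separate}
Suppose that $p\ge e\beta(n)$. If $x,x'\in\cA$ satisfy
\begin{equation}\label{eq:overlap}
\sum_{i\in\Z/n\Z}\min\{g_i(x),g_i(x')\}\ge1-\frac{2en}p,
\end{equation}
then some vertex separates both $x$ and $x'$.
\end{prop}

\begin{proof}
Put $a_i=\frac pe\min\{g_i(x),g_i(x')\}$ and $b_i=\lfloor a_i\rfloor-1\ge-1$. Then
\[
\sum_ib_i\ge\sum_ia_i-2n\ge\frac pe-4n\ge\beta(n)-4n.
\]
Apply Lemma~\ref{lem:delay} to $S_i=-(b_0+\dots+b_{i-1})$. The integers $R_i=S_i+U_i$ are distinct. They satisfy $R_i-R_{i+1}\le b_i$ for $0\le i<n-1$ because $U$ is non-decreasing, and $R_{n-1}-R_0\le b_{n-1}$ because $U_{n-1}-U_0\le\sum_ib_i$.

For $i\in\Z/n\Z$, let $r_i\in\{0,\dots,n-1\}$ be the rank of $R_i$ in increasing order. If $R_i>R_{i+1}$ then $r_i-r_{i+1}\le R_i-R_{i+1}\le b_i$. Otherwise $r_i-r_{i+1}\le-1\le b_i$. So the vertex $\lambda=(er_1,\dots,er_n)$ satisfies
\[
g_i(x-\lambda/p)=g_i(x)-\frac ep(r_i-r_{i+1})\ge\frac ep(a_i-b_i)\ge\frac ep,
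\]
and the same holds for $x'$.
\end{proof}

\section{Comparison of two parameters}\label{sec:proof}

Both of our main theorems will follow from the next result.

\begin{thm}\label{thm:antisymmetry}
Suppose that $p\ge e\beta(n)$. If the tame parameters $\theta,\theta'$ satisfy $\Obv(\theta)\subset\Perm(\theta')$ and $\Obv(\theta')\subset\Perm(\theta)$, then $\theta=\theta'$.
\end{thm}

For the rest of the paper, apart from Remark~\ref{rem:sharp}, we assume that $p\ge e\beta(n)$. In particular $p>4en$.

\subsection{Displacements}
We begin by restating one of the two inclusions in coordinates.

\begin{lem}\label{lem:transfer}
Suppose that $\Obv(\theta)\subset\Perm(\theta')$. For each $j\in\Z/f\Z$, let $x_j\in\cA$ represent $p^j\theta$ and let $\lambda_j$ be a vertex. Then there are vectors $\delta_j\in\R^n$, for $j\in\Z/f'\Z$, with the following properties.
\begin{enumerate}
\item The vector $x_j+\delta_j$ represents $p^j\theta'$, and $\delta_j$ has sum zero.
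\item For each $i$ we have $-\lambda_{i,j}-e<p\delta_{i,j}<en-\lambda_{i,j}$.
\item If $\lambda_j$ separates $x_j$ for every $j$, then $\lambda_j+p\delta_j=\mu_j+\nu_j$, where $\mu_j\in P$ and $\nu_j$ is a rearrangement of $\delta_{j+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
For $0\le j<f$ choose a bijection $\iota_j:\{1,\dots,n\}\to B$ such that $x_{i,j}$ lifts $p^j\theta_{\iota_j(i)}$, and extend to all $j$ by $\iota_{j+f}=F^{-1}\iota_j$. We use $\iota_j$ to identify $\R^n$ with $\R^B$ at the index $j$. The $\lambda_j$ then form a marking of $\theta$. Let $\xi_{b,j}$ and $\tau=(t_b)$ be attached to this marking. Since $\tau\in\Perm(\theta')$, we obtain $\zeta_{b,j}$ and $w_j$ as in Definition~\ref{def:perm}. Set $\delta_j=\zeta_j-\xi_j$.

The vector $x_j-\xi_j$ lifts $(t_{b,j})_b$, so $x_j+\delta_j$ represents $p^j\theta'$. All elements of $P$ have the same sum. Hence \eqref{eq:xi} and Definition~\ref{def:perm}(2) show that the sum of $\delta_{j+1}$ is $p$ times the sum of $\delta_j$. By periodicity these sums vanish, which proves (1).

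By \eqref{eq:xi} we have $\lambda_{i,j}\le p\xi_{i,j}\le\lambda_{i,j}+\eps$. We also have $0\le p\zeta_{i,j}\le e(n-1)+\eps$. Since $\eps<e$, this proves (2).

Under the hypothesis of (3), the same bounds on $\xi$ show that all gaps of $x_{j+1}-\xi_{j+1}$ are at least $(e-\eps)/p>0$. The gaps of $x_{j+1}$ are non-negative. Piecewise linear interpolation therefore gives a non-decreasing function $y\mapsto y+h(y)$, with $h$ of period $1$, that sends $x_{i,j+1}-\xi_{i,j+1}$ to $x_{i,j+1}$ for every $i$. In other words $h(t_{b,j+1})=\xi_{b,j+1}$ for all $b$. For this $h$, the vector in Definition~\ref{def:perm}(2) has coordinates
\[
p\zeta_{b,j}-\delta_{w_jb,j+1}-\xi_{b,j+1}=\lambda_{b,j}+p\delta_{b,j}-\delta_{w_jb,j+1},
\]
again by \eqref{eq:xi}. This proves (3).
\end{proof}

The first two parts of the lemma already show that most of the circle lies in corresponding gaps of the two configurations.

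\begin{prop}\label{prop:overlap}
Suppose that $\Obv(\theta)\subset\Perm(\theta')$, and fix $j$. Then there are representatives $x,x'\in\cA$ of $p^j\theta$ and $p^j\theta'$ that have the same sum and satisfy \eqref{eq:overlap}.
\end{prop}

\begin{proof}
Choose any representative $x\in\cA$ of $p^j\theta$. By Lemma~\ref{lem:transfer}(1) and folding, there is a representative $x'\in\cA$ of $p^j\theta'$ with the same sum.

Call $s\in\R/\Z$ \emph{bad} if, for some $1\le i\le n$, one of the arcs $[s-ei/p,s]$ and $[s,s+ei/p]$ contains at least $i$ points of $p^j\theta$, counted with multiplicity. The bad set is compact. We bound its measure by the covering argument of the Hardy--Littlewood maximal inequality. For $1<c<2$, every bad point lies in an open arc whose length is at most $ce/p$ times the number of points of $p^j\theta$ that it contains. In a minimal finite cover by such arcs, no point of the circle lies in three arcs. So the bad set has measure at most $2cen/p$, and letting $c\to1$ gives the bound $2en/p$.

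Let $s\in\R$ have image that is not bad. Then $x_{l+1}<s<x_l$ for a unique $l\in\Z$. To prove \eqref{eq:overlap}, it is enough to show that $x'_{l+1}<s<x'_l$. Shifting the indices of both $x$ and $x'$ by $l$ preserves the equality of their sums, so we may take $l=0$. Since $s$ is not bad,
\[
s-1+\frac{e(n+1-i)}p<x_i<s-\frac{ei}p\qquad(1\le i\le n).
\]
Apply Lemma~\ref{lem:transfer} with $x_j=x$ and $\lambda_{i,j}=e(n-i)$, making arbitrary choices at the other indices in $\Z/f\Z$. Part (2) gives $-e(n+1-i)<p\delta_{i,j}<ei$. So every coordinate of $x+\delta_j$ lies in $(s-1,s)$. The decreasing rearrangement of $x+\delta_j$ is then in $\cA$, and by part (1) it equals $x'$. Hence $x'_1<s<x'_n+1=x'_0$, as required.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:antisymmetry}]
For each $j\in\Z/f\Z$, choose $x_j,x'_j$ as in Proposition~\ref{prop:overlap}. By Proposition~\ref{prop:separate} there is a vertex $\lambda_j$ that separates both. Apply Lemma~\ref{lem:transfer} to $(x_j,\lambda_j)_j$ to obtain vectors $\delta_j$. Apply it again to $(x'_j,\lambda_j)_j$, with the roles of $\theta$ and $\theta'$ exchanged, to obtain vectors $\delta'_j$. Set
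\[
M=\max_{j\in\Z/f'\Z}\max\{\|\delta_j\|,\|\delta'_j\|\}.
\]
We will show that $M=0$. Then $x_0$ represents both $\theta$ and $\theta'$, and we are done.

Fix $j\in\Z/f'\Z$ and drop it from the notation. Write $d=x'-x$, $X=x+\delta$ and $X'=x'+\delta'$. By Lemma~\ref{lem:transfer}(1), the folding of $X$ is $x'$ and the folding of $X'$ is $x$. The vector $z=x-\lambda/p$ has gaps at least $e/p$, and Lemma~\ref{lem:transfer}(3) gives
\[
p(X-z)=\lambda+p\delta=\mu+\nu,\qquad p(x'-z)=\lambda+pd.
\]
Here $\mu\in P$, while $\nu$ has sum zero and $\|\nu\|\le M$. By Lemma~\ref{lem:transfer}(2), the coordinates of $\nu$ have absolute value at most $en/p\le e$. We will use twice the fact that
\begin{equation}\label{eq:pairing}
|\langle a,b\rangle|\le\tfrac12e(n-1)\|b\|\qquad\text{if $a\in P$ and $b$ has sum zero,}
\end{equation}
which holds because the coordinates of $a$ lie in $[0,e(n-1)]$.

We first bound $\|X-x'\|$. Since $|\mu|\le|\lambda|$, we have
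\[
|\mu+\nu|^2\le|\lambda|^2+e(n-1)M+eM=|\lambda|^2+enM.
\]
On the other hand, Lemma~\ref{lem:fold} gives
\[
|\mu+\nu|^2\ge|\lambda+pd|^2+pe\|X-x'\|\ge|\lambda|^2+2p\langle\lambda,d\rangle+pe\|X-x'\|.
\]
Therefore $2p\langle\lambda,d\rangle+pe\|X-x'\|\le enM$. Exchanging $\theta$ and $\theta'$ replaces $d$ by $-d$ and leaves $\lambda$ unchanged. Adding the two resulting inequalities, we find
\begin{equation}\label{eq:first}
\|X-x'\|+\|X'-x\|\le\frac{2n}pM.
\end{equation}

Next we bound $\|d\|$. By Lemma~\ref{lem:fold} we have $\lambda+pd=D\mu+D\nu$ for a doubly stochastic matrix $D$. Here $D\mu\in P$, while $D\nu$ has sum zero and $\|D\nu\|\le M$. Lemma~\ref{lem:vertex} and \eqref{eq:pairing} now give
\[
\frac e2\bigl(p\|d\|-M\bigr)\le\frac e2\|\lambda-D\mu\|\le\langle\lambda,\lambda-D\mu\rangle\le-p\langle\lambda,d\rangle+\frac{e(n-1)}2M.
\]
That is, $pe\|d\|+2p\langle\lambda,d\rangle\le enM$. Adding the same inequality for $-d$, we find
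\begin{equation}\label{eq:second}
\|d\|\le\frac npM.
\end{equation}

Since $\delta=(X-x')+d$ and $\delta'=(X'-x)-d$, the bounds \eqref{eq:first} and \eqref{eq:second} show that $\|\delta\|$ and $\|\delta'\|$ are at most $3nM/p$. This holds for every $j$, so $M\le3nM/p$. As $p>3n$, we conclude that $M=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:components}]
The stack $\cX_{n,\red}$ is equidimensional of dimension $[K:\Qp]\binom n2$ by \cite[Thm.~6.5.1]{EG}. For each tame type $\tau$, the representations having a lift of type $\tau$ are the $\Fpbar$-points of a closed substack that is equidimensional of the same dimension \cite[Thms.~4.8.12, 4.8.14]{EG}. This substack is therefore a union of irreducible components. It follows that $\rhobar$ and $\rhobar'$ have lifts of the same tame types. By Propositions~\ref{prop:obvious} and~\ref{prop:perm}, their tame parameters satisfy the hypotheses of Theorem~\ref{thm:antisymmetry}, and so they are equal.
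\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weights}]
Let $\theta$ be the tame parameter of $\rhobar$. Propositions~\ref{prop:obvious} and~\ref{prop:perm}, together with Definition~\ref{def:weight-set}, give $\Obv(\theta)\subset\cT(W)\subset\Perm(\theta)$. If $\theta'$ satisfies the same inclusions, then $\Obv(\theta)\subset\Perm(\theta')$ and $\Obv(\theta')\subset\Perm(\theta)$. So $\theta'=\theta$ by Theorem~\ref{thm:antisymmetry}.
\end{proof}

\begin{remark}\label{rem:sharp}
The hypotheses of Theorem~\ref{thm:components} are needed already when $n=2$ and $p\ge5$. In that case a representation lies on the component labeled by a non-Steinberg weight $\sigma$ if and only if $\sigma$ is one of its weights in the explicit recipe of \cite{BDJ,GLS}, while the Steinberg components contain no irreducible representation; see \cite{CEGS} and \cite[\S8.6]{EG}.
\begin{enumerate}
\item Let $K=\Qp$. An irreducible representation with weights $\mathrm{Sym}^0$ and $\mathrm{Sym}^{p-1}$ lies on exactly one component. So does a general point of that component, which is reducible. Thus without semisimplicity, the components through $\rhobar$ need not determine even $\rhobar^{\mathrm{ss}}|_{I_K}$.
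\item Let $K/\Qp$ be totally ramified with $e\ge p+1$. The recipe then assigns to an irreducible representation every weight whose central character is compatible with its determinant. So any two irreducible representations with the same determinant lie on the same components, whether or not they agree on inertia.
\end{enumerate}
\end{remark}

\end{document}
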